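\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\newcommand{\C}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\ko}{\mathcal O}
\newcommand{\ki}{\mathcal I}
\newcommand{\kd}{\mathcal D}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\kg}{\mathcal G}
\newcommand{\km}{\mathcal M}
\newcommand{\kv}{\mathcal V}
\newcommand{\kx}{\mathcal X}
\newcommand{\ky}{\mathcal Y}
\newcommand{\bT}{\mathbf T}
\newcommand{\bZ}{\mathbf Z}

\begin{document}

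\title[Reachable sheaves for arbitrary deformations]{Reachable sheaves for
arbitrary deformations of primitive multiple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a primitive multiple curve of multiplicity $n$, whose reduced curve
has genus $g$ and conormal bundle of degree $-d$. Dr\'ezet proved that, for
$n=2$, quasi locally free sheaves extend along deformations of $Y$ to curves
with two smooth components. We treat all multiplicities, all one-parameter
deformations and all coherent sheaves, with prescribed ranks on the components
of the general fibre. The generic stalk of the sheaf gives a necessary
numerical condition. It is sufficient if $d>2g-2$ and $d\geq0$, and the bound
$2g-2$ is sharp. If $d<2g-2$, a general torsion free sheaf extends exactly when
the condition is an equality. For $g\geq2$ and any smoothing of $Y$, all the
sheaves of generalised rank divisible by $n$ extend if and only if $d\geq2g-2$.
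\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth connected projective curve of genus $g$ over $\C$. A
\emph{primitive multiple curve} of multiplicity $n$ with support $C$ is a
projective scheme $Y$, with $Y_{red}=C$, which looks locally like the divisor
$nC$ in a smooth surface \cite{BF}. For $n=2$ one speaks of a \emph{ribbon}. We
suppose that $n\geq2$. Let $\ki$ be the ideal sheaf of $C$ in $Y$ and $C_i$ the
subscheme defined by $\ki^i$. Put
\[L=\ki/\ki^2,\qquad d=-\deg(L).\]
When $Y$ moves in a family, some sheaves on $Y$ move with it and others do not.
The subject of this paper is to tell them apart.

\subsection{Deformations of the curve}

A \emph{deformation} of $Y$ is a flat projective morphism $\pi:\kx\to S$ to a
smooth connected curve, with a point $P\in S$ such that $\kx_P=Y$. After a
finite base change, we can and will assume that the irreducible components of
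$\kx$ have geometrically irreducible generic fibres. Let
$\Gamma_1,\dots,\Gamma_k$ be these components, with their reduced structures,
each one repeated as many times as its multiplicity in $\kx$. There are
integers $m_i>0$ such that (cf.\ \ref{charts})
\[\Gamma_{i,P}=C_{m_i},\qquad m_1+\cdots+m_k=n.\]
For a \emph{smoothing}, whose general fibre is smooth and connected, $k=1$.
For the \emph{maximal reducible deformations} of \cite{D2}, $k=n$ and the
$\Gamma_i$ are distinct. For the \emph{constant deformation} $Y\times S$, $k=n$
and the $\Gamma_i$ are all equal.

\subsection{Deformations of sheaves}

The \emph{type} of a coherent sheaf $E$ on $Y$ is the non-increasing sequence
\[c(E)=(c_1,\dots,c_n),\qquad c_i=\rk(\ki^{i-1}E/\ki^iE).\]
Its sum $R(E)$ is the \emph{generalised rank}. On a nonempty open subset, $E$ is
isomorphic to $\bigoplus_i(c_i-c_{i+1})\ko_{C_i}$, where $c_{n+1}=0$ \cite{D1}.
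Types are ordered by dominance: $c'\preceq c$ means that they have the same sum
and that $c'_1+\cdots+c'_l\leq c_1+\cdots+c_l$ for all $l$.

Let $r=(r_1,\dots,r_k)$ be a sequence of integers $\geq0$. A coherent sheaf
$\ke$ on $\kx$ has \emph{multirank} $r$ if it has rank $r_i$ on $\Gamma_i$. For a
repeated component, with ideal sheaf $\mathcal J$, this means that the ranks of
$\ke/\mathcal J\ke,\ \mathcal J\ke/\mathcal J^2\ke,\dots$ are the numbers $r_i$
attached to its copies, up to order. Let $c(r)$ be the type obtained by
\emph{writing each $r_i$ exactly $m_i$ times and sorting}.

As in \cite{D3}, $E$ is \emph{reachable} if there are a non-constant morphism
of pointed smooth curves $(S',P')\to(S,P)$ and a coherent sheaf $\ke$ on
$\kx\times_SS'$, flat over $S'$, with $\ke_{P'}\simeq E$. If $\ke$ can be taken
of multirank $r$, we call $E$ \emph{$r$-reachable}. Our main result is

\begin{theorem}\label{main}
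Let $\pi$ be any deformation of $Y$, $r$ a multirank and $E$ a coherent sheaf
on $Y$.

{\bf 1 --} If $E$ is $r$-reachable, then $c(r)\preceq c(E)$.

{\bf 2 --} If $c(r)=c(E)$, then $E$ is $r$-reachable.

{\bf 3 --} Suppose that $d>2g-2$ and $d\geq0$. Then $E$ is $r$-reachable if and
only if $c(r)\preceq c(E)$.

{\bf 4 --} Suppose that $d<2g-2$, and let $c\neq c(r)$ be a type. Then the
$r$-reachable sheaves form a nowhere dense closed subset of the stack of
torsion free sheaves of type $c$.
\end{theorem}

If all the $m_i$ are equal to $1$, we can take $r=c(E)$ in assertion 2. For any
$\pi$, we can take $r$ constant. This gives

\begin{corollary}\label{cor1}
{\bf 1 --} For a maximal reducible deformation, in any multiplicity, every
coherent sheaf is reachable.

{\bf 2 --} A generically locally free sheaf is reachable for every deformation.
\end{corollary}

\subsection{Smoothings and moduli spaces}

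The remaining value $d=2g-2$ is that of multiple curves in K3 surfaces and in
cotangent bundles. For this value the criterion of assertion 3 is false
(cf.\ \ref{example}). However, the part of it which concerns smoothings remains
true.

\begin{theorem}\label{border}
Suppose that $g\geq2$ and $d=2g-2$. Then every coherent sheaf on $Y$ whose
generalised rank is divisible by $n$ is reachable, for every deformation of
$Y$.
\end{theorem}

For a smoothing we have $c(r)=(r,\dots,r)$, which is the smallest type with sum
$nr$. So the two theorems give

\begin{corollary}\label{cor2}
Suppose that $g\geq2$, and let $\pi$ be a smoothing of $Y$. If $d\geq2g-2$, a
coherent sheaf $E$ is reachable if and only if $n$ divides $R(E)$. If $d<2g-2$,
a general torsion free sheaf of a given type is reachable if and only if it is
generically locally free.
\end{corollary}

Semi-stability is an open condition. Hence, for $d\geq2g-2>0$, every point of a
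moduli space of semi-stable sheaves of generalised rank $nr$ on $Y$ is a limit
of semi-stable vector bundles of rank $r$ on the smooth fibres.

For $d\leq2g-2$ we do not give a complete description of the $r$-reachable
sheaves of type different from $c(r)$.

\subsection{Earlier results}

The main theorem of Dr\'ezet's paper \cite{D3} is Corollary \ref{cor1},~1, for
$n=2$, $L$ the ideal sheaf of a reduced divisor, and $E$ \emph{quasi locally
free} (locally a direct sum of sheaves $\ko_{C_i}$). It is applied to moduli
spaces in \cite{D4}. The extension to maximal reducible deformations of higher
multiplicity, with ranks given by the type, is conjectured in \cite[1.3]{D2}.
Smoothings of ribbons are constructed in \cite{Go}.

For ribbons, after \cite{DEL} and \cite{CK}, Savarese and Viviani \cite{SV}
found the components of the stack of torsion free sheaves, and brought out the
three cases given by the sign of $d-(2g-2)$. Their Theorem A contains our
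Corollary \ref{dim} for $n=2$. Their Theorem B contains our Theorem
\ref{closure} for $n=2$, $E$ torsion free and $c'$ the smallest type. When $Y$
lies in the total space of $L^*$, sheaves on $Y$ are nilpotent Higgs sheaves,
and dimension counts of this kind are in \cite{La}, \cite{CL}, \cite{Bo}.

\subsection{The proof of the main theorem}

A sheaf of type $c(r)$ has a standard extension over an open subset of $C$. Near
the remaining points we extend it by triangular matrices, and we glue. For
assertion 3, we first deform $E$ on $Y$ itself to type $c(r)$. This is reduced
to two special cases by removing rows and columns from Young diagrams, a method
borrowed from Kraft and Procesi \cite{KP}. Assertion 4 comes from a dimension
count.

For Theorem \ref{border} we deform $Y$ to $n$ smooth curves, and we equalise the
ranks on them two at a time. The basic step rests on a theorem of Popa and
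Schnell on zeros of holomorphic one-forms.

\subsection{Outline of the paper}

{\bf Section 2} sets up the local description of $\pi$. In {\bf Section 3} we
construct extensions of sheaves by gluing. {\bf Section 4} deals with
deformations of sheaves on $Y$. {\bf Section 5}, on reducible curves, is needed
only for $d=2g-2$. The two theorems are proved in {\bf Section 6}.

\medskip
{\bf Notations --} A sheaf on a curve is \emph{torsion free} if it has no
nonzero subsheaf with finite support. We write $E^{(i)}$ for the subsheaf of $E$
annihilated by $\ki^i$, so that $c_i(E)=\rk(E^{(i)}/E^{(i-1)})$. If $E$ is
torsion free, so is $E/E^{(i)}$. For a sequence $r$ and an integer $a$, the
sequences $r\pm a$ and $a-r$ are formed term by term.

\section{Preliminaries}

\subsection{Reduction to a formal base}\label{formal}

The stack of coherent sheaves on the fibres of $\pi$ is algebraic and locally
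of finite type over $S$. The sheaves of multirank $r$ form a locally
constructible subset of its generic fibre. By cutting out curves in a smooth
atlas, one sees that $E$ is $r$-reachable if and only if it lies in the closure
of this subset. In particular, \emph{the $r$-reachable sheaves form a closed
set}. The same holds for the reachable sheaves.

Taking this closure commutes with the flat base change to
$\widehat\ko_{S,P}=\C[[t]]$. Over this ring, $E$ is in the closure if and only if
it extends to a flat sheaf of multirank $r$ over some $\C[[t^{1/p}]]$. So
\emph{from now on $S=\spec\C[[t]]$, and $\kx$ is any flat projective $S$-scheme
with closed fibre $Y$}. We replace $t$ by a root of $t$ whenever necessary,
without changing the notation.

The generalised rank is constant in flat families on $Y$, and
$c_1+\cdots+c_l=R(E_{|C_l})$ is upper semicontinuous. So the sheaves near $E$
have type $\preceq c(E)$.

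\subsection{Local equations}\label{charts}

Since $\pi$ is flat and $Y$ is locally planar, $\kx$ is locally a Cartier
divisor in a smooth relative surface over $S$. There
$\kx=\Gamma_1+\cdots+\Gamma_k$, and each $\Gamma_i$ cuts out a multiple $m_iC$
on the closed fibre. Every partial sum of the $\Gamma_i$ is a well defined
subscheme of $\kx$, flat over $S$.

Let $\widehat\kx$ be the formal completion of $\kx$ along $Y$. Its underlying
space is $C$. A \emph{chart} is an affine open subset $U=\spec A$ of $C$ on
which $L$ is trivial. Every finite subset of $C$ lies in a chart. As $A$ is
smooth, the map $\ko_{\widehat\kx}(U)\to A$ has a section, which we fix. Let $z$
lift a generator of $\ki$. By flatness,
\[\ko_{\widehat\kx}(U)=A[[t]][z]/(\Phi_1\cdots\Phi_k),\]
where the equation $\Phi_i$ of $\Gamma_i$ is a monic polynomial congruent to
$z^{m_i}$ modulo $t$. A torsion free sheaf on $Y$ is given over $U$ by a
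projective $A$-module of finite type with an endomorphism $z$ such that $z^n=0$.

\subsection{Liftings and gluing}\label{glue}

A \emph{lifting} of $E$ over an open subset $U$ is a coherent sheaf $\ke$ on
$\widehat\kx_{|U}$, flat over $S$, with an isomorphism $\ke/t\ke\simeq E_{|U}$.
By Grothendieck's existence theorem, a lifting over $C$ comes from a sheaf on
$\kx$. Its multirank can be read from the completed stalk at any one point of
$C$, since all the $\Gamma_i$ contain $C$.

\begin{lemma}\label{maps}
Let $\ke,\kf$ be liftings of $E,F$ over an affine open subset $U$.

{\bf 1 --} A morphism $\ke\to\kf$ which is injective modulo $t$ is injective,
with flat cokernel. If it is bijective modulo $t$, it is bijective.

{\bf 2 --} Suppose that, on $U$, either $E$ is locally free, or $E$ is torsion
free and $F$ is locally free. Then $\Ext^1(\ke,\kf)=0$, and every morphism
$E_{|U}\to F_{|U}$ lifts.
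\end{lemma}

\begin{proof}
Assertion 1 is standard. In 2, we have $\Ext^1(E_{|U},F_{|U})=0$, because $Y$ is
Gorenstein. So $t$ acts surjectively on $\Ext^1(\ke,\kf)$, which vanishes by
Nakayama's lemma. The obstruction to lifting a morphism lies in this group.
\end{proof}

Suppose that $C=U_1\cup U_2$, and let $\ke_i$ be a lifting of $E$ over $U_i$.
\emph{If $\ke_1$ and $\ke_2$ are isomorphic as liftings over some nonempty open
subset $U'\subset U_1\cap U_2$, they define a lifting over $C$.} Indeed we can
replace $U_2$ by the open subset $U'\cup(C\setminus U_1)$, which meets $U_1$
exactly in $U'$.

\subsection{A formal surface containing $Y$}\label{surface}

Cover $C$ by two charts $\spec A_1$, $\spec A_2$, with intersection
$\spec A_{12}$. The automorphism of $A_{12}[z]/(z^n)$ which glues $Y$ lifts to
$A_{12}[[z]]$, by smoothness of $A_{12}$. The lift is an automorphism, because
it is one modulo $z^2$. Gluing the formal spectra of the $A_i[[z]]$, we obtain a
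smooth formal surface $\mathfrak S$ in which $Y$ is the divisor $nC$.

The deformations of the divisor $mC$ in $\mathfrak S$ over an Artin ring are
given in each chart by a unique monic polynomial reducing to $z^m$. They form a
prorepresentable functor. Its tangent and obstruction spaces are $H^0$ and $H^1$
of the normal sheaf, which has a filtration with quotients
$L^{-1},\dots,L^{-m}$.

\section{Liftings of coherent sheaves}

\subsection{Syzygies}

Every coherent sheaf $E$ on $Y$ fits into an exact sequence
\begin{equation}\label{syz}
0\longrightarrow K\longrightarrow V=v\ko_Y(-\nu)\longrightarrow E
\longrightarrow0,
\end{equation}
where $\ko_\kx(1)$ is an ample line bundle. The sheaf $K$ is torsion free, and
$c_i(K)=v-c_{n+1-i}(E)$.

\begin{lemma}\label{syzygy}
If $K$ is $r$-reachable, then $E$ is $(v-r)$-reachable.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be a lifting of $K$, and $\kv=v\ko_{\widehat\kx}(-\nu)$. Cover
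$C$ by two charts $U_1,U_2$. By Lemma \ref{maps}, the inclusion lifts to
$\iota_i:\mathcal K\to\kv$ over $U_i$, and the cokernel $\ke_i$ is a lifting of
$E$. Let $U'\subset U_1\cap U_2$ be a chart on which $E$ is torsion free, and
write $\iota_2-\iota_1=t\beta$ on it. Since $\Ext^1(\ke_1,\kv)=0$ over $U'$, we
have $\beta=h\iota_1$ for an endomorphism $h$ of $\kv$. Then $1+th$ induces an
isomorphism of liftings $\ke_1\simeq\ke_2$ over $U'$, and we glue by \ref{glue}.
The multirank is read from the exact sequence
$0\to\mathcal K\to\kv\to\ke_1\to0$.
\end{proof}

\subsection{Generically locally free sheaves}

In the next lemma we allow $n=1$.

\begin{lemma}\label{genfree}
{\bf 1 --} Every sheaf with finite support is reachable.

{\bf 2 --} Every torsion free, generically locally free sheaf is reachable.
\end{lemma}

\begin{proof}
{\bf 1 --} We may suppose that the support is one point. Let $x$ be a
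holomorphic coordinate of $C$ there. The sheaf is a vector space with commuting
endomorphisms $X,Z$, the actions of $x,z$, and $Z^n=0$. Split it into $b$ Jordan
blocks for $Z$, and let $X'$ act on these blocks by distinct scalars. The pairs
$(X+sX',Z)$, for small $s$, deform the sheaf on $Y$.

For all but finitely many $s$, $X+sX'$ has at least $b$ distinct eigenvalues.
Each of its generalised eigenspaces is then a single Jordan block for $Z$, on
which $X+sX'$ is a polynomial in $Z$. As reachability is a closed condition, it
suffices to treat the modules $\ko_Y/(x-p(z),z^l)$, with $p$ a polynomial and
$l\leq n$.

Substituting $x=p(z)$ in $\Phi_1\cdots\Phi_k$ gives a power series in $z,t$
congruent to $z^n$ modulo $t$. By the theorems of Weierstrass and Puiseux, it is
a unit times $\prod_{i=1}^n(z-a_i(t))$, after extraction of a root of $t$. The
ideal $\bigl(x-p(z),\prod_{i\leq l}(z-a_i(t))\bigr)$ defines the required
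lifting.

{\bf 2 --} Such a sheaf is the kernel of a surjection $\rho\ko_Y(\nu)\to T$,
where $\rho$ is its rank, $\nu$ is large and $T$ has finite support. Lift $T$,
then lift the surjection, and take the kernel.
\end{proof}

\subsection{Sheaves of type $c(r)$}\label{exactsec}

Order the components so that $r_1\geq\cdots\geq r_k$. Put $r_{k+1}=0$, $n_0=0$,
and
\[n_j=m_1+\cdots+m_j,\qquad \ky_j=\Gamma_1+\cdots+\Gamma_j,\qquad
\km_r=\bigoplus_{j=1}^k(r_j-r_{j+1})\ko_{\ky_j}.\]
The sheaf $\km_r$ is flat, of multirank $r$. Its closed fibre
$M_r=\bigoplus(r_j-r_{j+1})\ko_{C_{n_j}}$ has type $c(r)$.

\begin{proposition}\label{exact}
Every coherent sheaf $E$ of type $c(r)$ is $r$-reachable.
\end{proposition}

\begin{proof}
The sheaf $K$ of \eqref{syz} has type $c(v-r)$. So by Lemma \ref{syzygy} we may
suppose that $E$ is torsion free. Fix an isomorphism $M_r\simeq E$ over a
nonempty open subset $U_2$. It makes $\km_r$ a lifting of $E$ over $U_2$. Let
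$U_1=\spec A$ be a chart containing $C\setminus U_2$.

The sheaf $G_j=E^{(n_j)}/E^{(n_{j-1})}$ is torsion free and generically locally
free on $C_{m_j}$. By Lemma \ref{genfree}, it has a lifting $\kg_j$ on
$\Gamma_j$. Then $\kg_j(U_1)$ is a projective $A[[t]]$-module with an
endomorphism $Z_j$ such that $\Phi_j(Z_j)=0$.

As an $A$-module, $E(U_1)=\bigoplus G_j(U_1)$, and $z$ acts by a block upper
triangular matrix. Define an endomorphism $Z$ of $N=\bigoplus\kg_j(U_1)$ as
follows: it is block upper triangular, its diagonal blocks are the $Z_j$, and
its blocks above the diagonal are \emph{arbitrary} lifts of those of $z$. Put
$N_j=\bigoplus_{i\leq j}\kg_i(U_1)$. Then $\Phi_j(Z)N_j\subset N_{j-1}$, so
$(\Phi_1\cdots\Phi_j)(Z)$ annihilates $N_j$. In particular $(N,Z)$ is a lifting
$\ke_1$ of $E$ over $U_1$.

On $U_1\cap U_2$, the generator of a summand $\ko_{C_{n_j}}$ of $M_r$ is a section
of $E^{(n_j)}$. It lifts to a section of the subsheaf defined by $N_j$, which
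is annihilated by the ideal of $\ky_j$. These sections define a morphism
$\km_r\to\ke_1$ which lifts the given isomorphism. It is an isomorphism by Lemma
\ref{maps}, and we glue by \ref{glue}.
\end{proof}

\subsection{Removal of free summands}

\begin{proposition}\label{row}
Let $c$ be a type with $c_{n-1}>c_n=a$. If all the torsion free sheaves of type
$c-a$ are $r$-reachable, then all the torsion free sheaves of type $c$ are
$(r+a)$-reachable.
\end{proposition}

\begin{proof}
Let $E$ be torsion free of type $c$. We may suppose that $a>0$.

\emph{Step 1: we may suppose that $E_{|C_{n-1}}$ is torsion free.} Apply the
preceding construction to the constant deformation, with the $\kg_j$ constant
and the $G_j$ free on $U_1$. Let $u_j:A^{c_{j+1}}\to A^{c_j}$ be the blocks of $z$
just above the diagonal. Lift them to $u_j+tb_j$, where the $b_j$ are complex
matrices. The only nonzero block of $Z^{n-1}$ is
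$(u_1+tb_1)\cdots(u_{n-1}+tb_{n-1})$.

Consider the tuples of complex matrices $(w_1,\dots,w_{n-1})$ of these sizes
whose product is not injective. They form a set of codimension $\geq2$. Indeed,
if $w_{j+1}\cdots w_{n-1}$ is injective, then $w_j\cdots w_{n-1}$ fails to be so
for $w_j$ in a set of codimension $c_j-a+1\geq2$. As $U_1$ is a curve, it follows
that for $b=(b_j)$ outside a proper closed subset, the product of the $u_j+b_j$
is injective at every point of $U_1$. Fix such a $b$. The line $\C b$ meets this
closed subset in finitely many points.

So the cokernel of $Z^{n-1}$ is projective over $A[[t]][1/t]$. Near the points
outside $U_1$, the family is a sum of constant families $\ko_{C_i}$. Hence its
generic member is torsion free, of type $c$, and has torsion free restriction to
$C_{n-1}$. Step 1 now follows from \ref{formal}.

\emph{Step 2.} Cover $C$ by two charts $U_1,U_2$ on which $E/E^{(n-1)}$ is
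free. Lifting a basis gives a morphism $a\ko_Y\to E$ over $U_i=\spec A$. By
Step 1, $z^{n-1}E$ is a direct summand of the $A$-module $E$. So, modulo any
maximal ideal of $A$, our morphism is injective on the socle, hence injective.
Its cokernel $E_i$ is therefore torsion free. As $Y$ is Gorenstein,
$E\simeq a\ko_Y\oplus E_i$ over $U_i$.

Write the transition isomorphism over $U_1\cap U_2$ as
\[\begin{pmatrix}\alpha&\beta\\ \gamma&\eta\end{pmatrix}:
a\ko_Y\oplus E_1\longrightarrow a\ko_Y\oplus E_2.\]
Since $z^{n-1}E_i=0$, every morphism $E_i\to\ko_Y$ has image in $z\ko_Y$. So an
endomorphism of $E_i$ which factors through $a\ko_Y$ is nilpotent. Multiplying
by the inverse matrix, we see that $\eta$ is an isomorphism. It glues $E_1$ and
$E_2$ into a torsion free sheaf $E_0$ of type $c-a$.

Let $\ke_0$ be a lifting of $E_0$ of multirank $r$. By Lemma \ref{maps} we can
lift $\alpha,\beta,\gamma$, and the resulting matrix is invertible. It glues the
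restrictions of $a\ko_{\widehat\kx}\oplus\ke_0$ to $U_1$ and $U_2$ into a lifting
of $E$ of multirank $r+a$.
\end{proof}

\section{Coherent sheaves on primitive multiple curves}

Let $\bT_n$ be the stack of torsion free sheaves on $Y=C_n$, and $\bT(c)$ the
locally closed subset of sheaves of type $c$. We say that $E$ \emph{deforms to
type $c'$} if it is $c'$-reachable for the constant deformation.

\subsection{The dimension of $\bT(c)$}

Let $\mathbf F_a$ be the stack of flat families of exact sequences
$0\to K\to E\to Q\to0$ on $Y$, where $K$ is a vector bundle of rank $a$ on $C$,
$Q$ is torsion free on $C_{n-1}$, and $c_1(E)\leq a$. The last condition is open,
and forces $K=E^{(1)}$ on every fibre. So $\mathbf F_a\to\bT_n$ is representable,
and is a bijection onto the set of sheaves with $c_1=a$. The type of $Q$ is
$(c_2,\dots,c_n)$.

\begin{proposition}\label{column}
The morphism $\mathbf F_a\to\bT_{n-1}$ given by $Q$ is smooth, of relative
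dimension $a^2(g-1)+aR(Q)d$.
\end{proposition}

\begin{proof}
Let $\Lambda'\to\Lambda$ be a surjection of local Artin $\C$-algebras with
one-dimensional kernel $(\varepsilon)$. Take a deformation of the sequence over
$\Lambda$, and an extension of its quotient to $\Lambda'$. In a chart, the
sequence splits as a sequence of $A\ot\Lambda$-modules, and $z$ acts by a matrix
$\left(\begin{smallmatrix}0&u\\0&z_Q\end{smallmatrix}\right)$. There is no
condition on $u$, because $z_Q^{n-1}=0$. So extensions to $\Lambda'$ exist
locally.

Two of them differ by an element of $\varepsilon\Hom_A(Q,K)$. Conjugation by
$1+\varepsilon\theta$, with $\theta\in\Hom_A(E,K)$, adds $\varepsilon\theta z$ to
this element. Now
\[0\longrightarrow Q\stackrel{z}{\longrightarrow}E\longrightarrow E_{|C}
\longrightarrow0\]
is a projective resolution over $A$. So the isomorphism classes of local
extensions form a torsor under $\Ext^1_A(E_{|C},K)$, and their automorphisms are
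$\Hom_A(E_{|C},K)$. The first module has finite support. Using two charts whose
intersection avoids this support, we can glue local extensions with any
prescribed classes. This proves smoothness, and shows that the relative
dimension is
\[h^0(\mathcal Ext^1_C(E_{|C},K))-\chi(\mathcal Hom_C(E_{|C},K))
=a^2(g-1)+a(\deg E_{|C}-\deg K).\]
Finally $\ki E\simeq Q\ot\ki$, where $\ki$ is a line bundle on $C_{n-1}$. Hence
$\deg E_{|C}-\deg K=\chi(Q)-\chi(Q\ot\ki)=R(Q)d$.
\end{proof}

The stack of vector bundles of rank $a$ on $C$ has dimension $a^2(g-1)$. By
induction on $n$ we obtain

\begin{corollary}\label{dim}
Let $c$ be a type with sum $R$. At each of its points, $\bT(c)$ has dimension
\[\delta(c)=(g-1)\sum_ic_i^2+d\sum_{i<j}c_ic_j
=\frac d2R^2+\Bigl(g-1-\frac d2\Bigr)\sum_ic_i^2.\]
\end{corollary}

Note that $\sum c_i^2$ is strictly increasing for the dominance order.

\subsection{Two special cases}

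In the rest of this section we suppose that $d>2g-2$ and $d\geq0$. Then
$h^0(L^{-j})=jd+1-g$ for all $j\geq1$.

\begin{lemma}\label{casea}
If $n=2$, every vector bundle $W$ of rank $q\geq2$ on $C$ deforms to type
$(q-1,1)$.
\end{lemma}

\begin{proof}
Put $e=d+2-2g\geq1$. Consider the line bundles $M$ on $C$ of the degree for
which $h=\chi(M^*\ot W)$ satisfies $1\leq h\leq q$. Then
$\chi(W^*\ot L^*\ot M)=qe-h\geq0$. We claim that the variety of triples
$(M,[u],[v])$, where $u:M\to W$ and $v:W\ot L\to M$ are nonzero and taken up to
scalars, has dimension $\geq g+qe-2$.

This is clear if $qe>h$. Otherwise $e=1$ and $h=q$, so $g\geq1$. By \cite{MS}, a
vector bundle of rank $q$ and slope $\mu$ has a line subbundle of degree
$\geq\mu-g(q-1)/q$. For $\mu=g-1$ this degree is $\geq0$. So the set of $M$ such
that $h^0(W^*\ot L^*\ot M)>0$ is nonempty. It is the zero set of a determinant,
hence has dimension $\geq g-1$. The claim follows.

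The map $(M,[u],[v])\mapsto[uv]$ has finite fibres, since $u(M)$ lies between
the image of $uv$ and its saturation. So the projective variety of morphisms
$W\ot L\to W$ of generic rank one has dimension at least
$g+qe-2\geq g+e-1=h^0(L^*)$. It therefore contains a morphism $\phi$ of trace
zero, and then $\phi^2=0$.

Let $F$ be the saturation of the image of $\phi$, and $G=W/F$. Then $\phi$
induces a nonzero morphism $G\ot L\to F$. There is an exact sequence
\cite[3.4]{D3}
\[0\longrightarrow\Ext^1_C(G,F)\longrightarrow\Ext^1_Y(G,F)\longrightarrow
\Hom(G\ot L,F)\longrightarrow0,\]
in which the last map records the action of $\ki$. Let $\sigma$ be the class of
$W$, and $\tau$ a class over $\phi$. For $t\neq0$ the extension $\sigma+t\tau$ has
type $(q-1,1)$.
\end{proof}

The next proof adapts the usual lower bound for the dimension of a fibre of the
Hitchin map.

\begin{lemma}\label{caseb}
Every torsion free sheaf $E$ of type $c=(2,1,\dots,1,0)$ deforms to type
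$c'=(1,\dots,1)$.
\end{lemma}

\begin{proof}
View $E$ as a sheaf on the surface $\mathfrak S$ of \ref{surface}. For line
bundles $M,M'$ on $C$, the only nonzero sheaves
$\mathcal Ext^i_{\mathfrak S}(M,M')$ are $M^*\ot M'$ for $i=0$ and
$M^*\ot M'\ot L^*$ for $i=1$. So $\chi_{\mathfrak S}(M,M')=-d$. As $E$ is an
iterated extension of $n$ line bundles on $C$, we get
$\chi_{\mathfrak S}(E,E)=-n^2d$. The hull $\Lambda$ of the deformations of $E$ on
$\mathfrak S$ therefore satisfies
\[\dim\Lambda\geq\dim\Ext^1_{\mathfrak S}(E,E)-\dim\Ext^2_{\mathfrak S}(E,E)
=n^2d+\dim\End(E).\]

The Fitting ideal of a deformation of $E$ is generated in each chart by the
characteristic polynomial of $z$. It defines a deformation of the divisor
$Y=nC$. By \ref{surface}, the condition that this deformation be constant
defines a quotient $\Lambda'$ of $\Lambda$ by $\sum_{j=1}^n(jd+1-g)$ equations.

The Fitting ideal annihilates the sheaf, so the formal family over $\Lambda'$
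lives on $Y$. Its Kodaira--Spencer map is injective, so $\Lambda'$ is a quotient
of the hull of the deformations of $E$ on $Y$. Hence
\[\dim_E\bT_n\geq n^2d-\sum_{j=1}^n(jd+1-g)=\delta(c')>\delta(c).\]
The only types $\preceq c$ are $c$ and $c'$. By Corollary \ref{dim}, $E$ lies in
the closure of $\bT(c')$.
\end{proof}

\subsection{Change of type}

\begin{theorem}\label{closure}
Suppose that $d>2g-2$ and $d\geq0$. Then a coherent sheaf $E$ of type $c$
deforms to every type $c'\preceq c$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. The map
$c\mapsto(v-c_n,\dots,v-c_1)$ preserves dominance. So by Lemma \ref{syzygy} it
suffices to treat torsion free sheaves.

Suppose that $c'_1=c_1$. By induction, $E/E^{(1)}$ deforms on $C_{n-1}$ to type
$(c'_2,\dots,c'_n)$. By Proposition \ref{column}, $E$ deforms to type $c'$.

Suppose that $c'_n=c_n$. Then the preceding case applies to the sheaf $K$ of
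\eqref{syz}, and we conclude by Lemma \ref{syzygy}.

In general, by transitivity, we may suppose that no type lies strictly between
$c'$ and $c$. By \cite{Br}, $c$ is then obtained from $c'$ by adding $1$ to $c'_i$
and subtracting $1$ from $c'_j$, where $i<j$ and either $j=i+1$ or $c'_i=c'_j$.
Only the case $i=1$, $j=n$ remains. Thus either $n=2$ and $c_1-c_2\geq2$, or $c'$
is constant. In both cases $c_{n-1}>c_n$, and Proposition \ref{row} reduces us to
$c_n=0$. The two cases are then Lemmas \ref{casea} and \ref{caseb}.
\end{proof}

\section{Coherent sheaves on reducible curves}

In this section $g\geq2$.

\subsection{Sums of curves}

Let $\kd\to B$ be a flat projective family of curves over an integral
noetherian $\C$-scheme, and $\kd',\kd''$ closed subschemes. We write
$\kd=\kd'+\kd''$ if this is locally an equality of relative Cartier divisors in
a smooth relative surface.

\begin{lemma}\label{sum}
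Suppose that $\kd=\kd'+\kd''$, and that $\kd'$, $\kd''$ have no common component
in any fibre. Let $\ke',\ke''$ be flat families of torsion free sheaves on them.
Then the spaces $\Ext^1_{\kd_b}(\ke'_b,\ke''_b)$ are the fibres of a vector
bundle on $B$, which carries a universal extension. Its rank is the
intersection number of the cycles of $\ke'_b$ and $\ke''_b$.
\end{lemma}

\begin{proof}
Since $\mathcal Hom(\ke',\ke'')=0$ after any base change, extensions are the
same as sections of $\mathcal Ext^1(\ke',\ke'')$. This sheaf can be computed on
the local ambient surface, because every extension there is annihilated by the
equation of $\kd$. On this surface $\ke'$ has a free resolution of length one,
given by a square matrix $\mu$. So $\mathcal Ext^1$ is the cokernel of the
transpose of $\mu$, acting on a sum of copies of $\ke''$. This map is injective
on every fibre. Its cokernel is thus finite and flat over $B$, and commutes with
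base change. On a fibre, its length is that of $\ke''_b/\det(\mu)\ke''_b$.
\end{proof}

Every torsion free sheaf on a fibre of $\kd$ is canonically an extension of this
kind. By induction on the number of components we get

\begin{corollary}\label{reducible}
Suppose that $\kd=\kd_1+\cdots+\kd_n$, where the $\kd_i$ are families of smooth
connected curves of genus $g$, distinct in every fibre, with pairwise
intersection numbers $2g-2$. Let $r$ be a multirank with sum $R$. Then the
torsion free sheaves of multirank $r$ on the fibres are parametrised
bijectively, through a representable morphism, by a stack which is smooth over
$B$ of relative dimension $R^2(g-1)$.
\end{corollary}

The use of Quot schemes in the next proof goes back to \cite{Re}.

\begin{lemma}\label{dense}
On a geometric fibre $X$ of such a family, every torsion free sheaf $F$ of
multirank $(\rho,\dots,\rho)$ is a limit of vector bundles.
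\end{lemma}

\begin{proof}
For $\nu$ large, embed $F$ in $V=\rho\ko_X(\nu)$, with quotient of finite length
$l$ and $\Ext^1(F,V)=0$. Near this quotient, the Quot scheme of $V$ is smooth
over the stack of torsion free sheaves, of relative dimension
\[\dim\Hom(F,V)=\rho l+\rho^2\chi(\ko_X)=\rho l-n^2\rho^2(g-1).\]
So by Corollary \ref{reducible} it has dimension $\rho l$ there.

The quotients of length $l'>0$ of a free sheaf of rank $\rho$ on a smooth
surface, supported at a given point, form a variety of dimension $\rho l'-1$
\cite{EL}. Hence the quotients of $V$ whose support contains a singular point of
$X$ form a set of dimension $<\rho l$. The other quotients have locally free
kernels.
\end{proof}

\subsection{Twisted projectors on vector bundles}

The following lemma is due to Laumon \cite{La} when $N=\omega_C$.

\begin{lemma}\label{verystable}
Let $N$ be a line bundle of degree $2g-2$ on $C$. A general vector bundle $W$ of
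given rank and degree has no nonzero morphism $\phi:W\to W\ot N$ with
$\phi^2=0$.
\end{lemma}

\begin{proof}
The pairs $(W,\phi)$ with $\phi^2=0$ are the torsion free sheaves on the double
of the zero section of $N$. By Corollary \ref{dim}, their stack has the same
dimension as the stack of bundles $W$. So the cone of these $\phi$ has dimension
$0$ for general $W$.
\end{proof}

\begin{proposition}\label{projector}
Let $D$ be an effective divisor of degree $2g-2$ on $C$, and $s$ the canonical
section of $\ko_C(D)$. Let $q\geq2$ and $a=\lfloor q/2\rfloor$. A general vector
bundle $W$ of rank $q$ and any given degree has a morphism $\phi:W\to W(D)$ such
that
\begin{equation}\label{proj}
\phi^2=s\phi,\qquad\tr(\phi)=as.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: it suffices to solve \eqref{proj} for general $W$ and some
canonical divisor $D$, which may depend on $W$.} We use a finiteness argument of
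the kind found in \cite{BNR}. Let $\Omega$ be the irreducible stack of pairs
$(D,W)$ such that no nonzero morphism $W\to W(D)$ has square zero. By Lemma
\ref{verystable}, it contains $(D,W)$ for every $D$ and general $W$.

Let $\mathbf H\to\Omega$ be the stack of solutions of \eqref{proj}. This morphism
is affine. It is also projective, since a solution at infinity would have square
zero. So it is finite. The solutions $(W,\phi)$ are the torsion free sheaves of
multirank $(a,q-a)$ on the curve $(w-s)w=0$ in the total space of $\ko_C(D)$. By
Corollary \ref{reducible}, every component of $\mathbf H$ has the dimension of
$\Omega$. So if $\mathbf H$ is nonempty, it maps onto $\Omega$.

\emph{Step 2: maximal subbundles.} Let $W$ be general. Let $Q$ be a connected
component of the projective scheme of subbundles $F\subset W$ of rank $a$ and
maximal degree, and put $G=W/F$. The pairs $F\subset W$ with given ranks and
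degrees form a smooth irreducible stack. So the general member of $Q$ is
semi-stable, and by generic smoothness $H^1(F^*\ot G)=0$ for all $F\in Q$. Thus
$Q$ is smooth of dimension $\epsilon=\chi(F^*\ot G)$. Hirschowitz's bound
(\cite{Hi}, \cite{CH}) states that $\epsilon\leq q-1$.

We may suppose that
\begin{equation}\label{eps}
\epsilon\leq a^2(g-1).
\end{equation}
Indeed $q-1\leq2a$, so this can fail only for $(g,q,\epsilon)=(2,3,2)$. For these
$g$ and $q$ we have $\epsilon\equiv\deg(W)-2$ modulo $3$. So in the exceptional
case $\epsilon=0$ for $W^*$, and we can solve \eqref{proj} for $W^*$ and
transpose.

Let $f:Q\to J$ be the map $F\mapsto\det F^*$ to a component of $\Pic(C)$. A
section $s\in H^0(\omega_C)$ is a one-form on $J$. Let $\xi\in H^1(G^*\ot F)$ be
the extension class of $W$. The differential of $f$ at $F$ is
$u\mapsto\pm\tr(\xi u)$, so the value of $f^*s$ at $F$ is
\[\pm s\xi\in H^1(G^*\ot F\ot\omega_C)=H^0(F^*\ot G)^*.\]
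If it vanishes, then $s:F\to F\ot\omega_C$ extends to a morphism
$\phi:W\to F\ot\omega_C\subset W\ot\omega_C$, and $\phi$ satisfies \eqref{proj}.

We now use the theorem of Popa and Schnell \cite[Theorem 2.1]{PS}: \emph{if $f$
is a morphism from a smooth projective variety $Q$ to an abelian variety, and
$H^0(\omega_Q^m\ot f^*H^{-1})\neq0$ for some $m\geq1$ and some ample line bundle
$H$, then the pull-back of every holomorphic one-form has a zero.} It remains to
check its hypothesis.

\emph{Step 3: the canonical class of $Q$.} We compute in
$\Pic(Q)\ot\mathbb Q$. Let $\kf$ be the universal subbundle on $C\times Q$, $p$
the projection to $Q$, and $x\in C$. Put
\[\alpha=c_1(\kf^*_{|\{x\}\times Q}),\qquad
\Delta=-c_1(Rp_*\mathcal End(\kf)),\]
where $c_1$ here denotes the first Chern class. The class $\alpha$ is effective,
since $\kf^*_{|\{x\}\times Q}$ is a quotient of a trivial bundle.

The class $\Delta$ has an effective multiple. Indeed, for every semi-stable
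bundle $F'$ on $C$ there is a nonzero vector bundle $M$ such that $F'\ot M$ has no
cohomology \cite{Fa}. Take $F'=\mathcal End(F)$, with $F\in Q$ semi-stable. The
canonical section of $\det Rp_*(\mathcal End(\kf)\ot M)^{-1}$ is then nonzero,
and this line bundle has class $\rk(M)\Delta$.

Put $\gamma=c_1(\kf^*)$ and $w=c_1(W)-\frac q2c_1(\omega_C)$, so that
$\deg w=\chi(W)$. The Grothendieck--Riemann--Roch theorem gives
$\Delta=p_*(\gamma^2-2a\,\mathrm{ch}_2(\kf))$, and
\[c_1(Rp_*(\kf^*\ot W))=\frac q{2a}\bigl(p_*(\gamma^2)-\Delta\bigr)
+p_*(\gamma w).\]
Now $\gamma-p^*\alpha$ is the pull-back of the class $\lambda$ of the Poincar\'e
bundle on $C\times J$, normalised at $x$. On $J$, the direct images of
$\lambda^2$ and $\lambda w$ are numerically equivalent to $-2\theta$ and $0$, where
$\theta$ is the theta class. Hence
\[c_1(Rp_*(\kf^*\ot W))=-\frac q{2a}\Delta+\frac{\chi(F^*\ot W)}a\,\alpha
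-f^*\Theta,\]
where $\Theta$ is numerically equivalent to $\frac qa\theta$, and so is ample.

The tangent bundle of $Q$ has the class of
$Rp_*(\kf^*\ot W)-Rp_*\mathcal End(\kf)$, and
$\chi(F^*\ot W)=\epsilon-a^2(g-1)$. We obtain
\[c_1(\omega_Q)=\Bigl(\frac q{2a}-1\Bigr)\Delta
+\frac{a^2(g-1)-\epsilon}a\,\alpha+f^*\Theta.\]
The first two coefficients are $\geq0$, because $q\geq2a$ and by \eqref{eps}. So
the hypothesis of Popa and Schnell holds.
\end{proof}

\subsection{Reducible deformations of ribbons}

\begin{proposition}\label{ribbon}
Suppose that $n=2$, $d=2g-2$ and $\kx=\Gamma_1+\Gamma_2$, with
$\Gamma_1\neq\Gamma_2$. Then every torsion free sheaf of generalised rank $R$ is
$(\lfloor R/2\rfloor,\lceil R/2\rceil)$-reachable.
\end{proposition}

\begin{proof}
Let $(c_1,c_2)$ be the type of the sheaf, and $q=c_1-c_2$. If $q\leq1$,
Proposition \ref{exact} applies. Otherwise, by Proposition \ref{row} and
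\ref{formal}, it suffices to treat a general vector bundle $W$ of rank $q$ on
$C$.

In a chart, take for $z$ an equation of $\Gamma_2$. The equation of $\kx$ is then
$(z-t^p\tilde s)z$, with $\tilde s$ not divisible by $t$. Here $p\geq1$ is the
multiplicity of $C$ in $\Gamma_1\cap\Gamma_2$. The algebra
$\ko_\kx+t^{-p}\ki_{\Gamma_2}$ defines a finite morphism $\kx'\to\kx$, which is an
isomorphism on the generic fibres. With $w=z/t^p$, the equation of $\kx'$ is
$(w-\tilde s)w$.

So the closed fibre of $\kx'$ is the curve $\Sigma$ with equation $(w-s)w=0$ in
the total space of $L^*$, for a nonzero $s\in H^0(L^*)$. The map $\Sigma\to Y$ is
the projection to $C$. By Proposition \ref{projector}, $W$ is the direct image of
a torsion free sheaf on $\Sigma$, of multirank
$(\lfloor q/2\rfloor,\lceil q/2\rceil)$. This sheaf lifts to $\kx'$ by Corollary
\ref{reducible}. The direct image on $\kx$ is a lifting of $W$.
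\end{proof}

\section{Deformations and limit sheaves}

\subsection{Proof of Theorem \ref{main}}

We use the notations of \ref{exactsec}.

{\bf 1 --} Let $\ke$ be a lifting of $E$ of multirank $r$, and $c=c(E)$. The
quotient of $\ke_{|\ky_j}$ by its $t$-torsion is flat, with multirank
$(r_1,\dots,r_j)$ on $\ky_j$. Comparing leading coefficients of Hilbert
polynomials, we see that its closed fibre has generalised rank
$m_1r_1+\cdots+m_jr_j$. This fibre is a quotient of $E_{|C_{n_j}}$. So
\[c_1+\cdots+c_{n_j}\geq m_1r_1+\cdots+m_jr_j,\]
with equality for $j=k$. The partial sums of $c$ are a concave function of the
index, and those of $c(r)$ are affine on each interval $[n_{j-1},n_j]$. Hence
$c(r)\preceq c$.

{\bf 2 --} This is Proposition \ref{exact}.

{\bf 3 --} If $c(r)\preceq c(E)$, then $E$ is a limit of sheaves of type $c(r)$, by
Theorem \ref{closure}. These are $r$-reachable, and so is $E$ by \ref{formal}.

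{\bf 4 --} We show that the set of $r$-reachable torsion free sheaves has
dimension $\leq\delta(c(r))$. In the stack of torsion free sheaves on the fibres
of $\pi$, let $\bZ$ be an irreducible component of the closure of the set of
sheaves of multirank $r$ on the generic fibre. It dominates $S$, so all the
components of its closed fibre $\bZ_P$ have the same dimension.

Choose a point of $\bZ$ over a finite extension of $\C((t))$, given by a sheaf $F$
of multirank $r$. At the generic points, $F$ is isomorphic to $\km_r$. So for
large $\nu$ it embeds in the generic fibre of $\km_r(\nu)$, with cokernel of
finite length. By properness of the Quot scheme, this cokernel extends to a flat
quotient of $\km_r(\nu)$. The kernel is a flat extension of $F$, and its closed
fibre $E'$ is a subsheaf of finite colength of $M_r(\nu)$.

Thus $E'$ is a point of $\bZ_P$ of type $c(r)$. By semicontinuity and assertion
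1, all the points of $\bZ_P$ near $E'$ have type $c(r)$. So
$\dim\bZ_P\leq\delta(c(r))$, by Corollary \ref{dim}.

If $c$ does not dominate $c(r)$, no sheaf of type $c$ is $r$-reachable. If it does,
and $c\neq c(r)$, then $\delta(c)>\delta(c(r))$ because $d<2g-2$. We conclude by
Corollary \ref{dim}. \qed

\subsection{Proof of Theorem \ref{border}}

Here $g\geq2$ and $d=2g-2$. By Lemma \ref{syzygy}, it suffices to treat a torsion
free sheaf $E$, of generalised rank $R=n\rho$. Every formal deformation of $Y$ is
algebraisable, since ample line bundles on a curve lift.

\begin{lemma}\label{open}
Let $B$ be the spectrum of a power series ring over $\C$, and $\kd\to B$ a flat
projective morphism with closed fibre $Y$. Let $\bZ$ be an irreducible closed
substack of the stack of torsion free sheaves on the fibres. Suppose that $\bZ$
contains $E$ and that its generic fibre has dimension $R^2(g-1)$. Let $B'\to B$ be
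a local morphism, with $B'$ local, integral and noetherian. Then $E$ lies in the
closure of the generic fibre of $\bZ\times_BB'\to B'$.
\end{lemma}

\begin{proof}
By Corollary \ref{dim}, the closed fibre of $\bZ$ has dimension $\leq R^2(g-1)$.
So $\bZ\to B$ is equidimensional at $E$. By Chevalley's criterion
\cite[14.4.4]{EGA}, a morphism of finite type to a normal noetherian scheme is
universally open at the points where it is equidimensional. We apply this to a
smooth atlas of $\bZ$.
\end{proof}

\emph{Step 1: an auxiliary family.} By \ref{surface}, the deformation space of
$C$ in $\mathfrak S$ has dimension $\geq\chi(L^*)=g-1>0$. So there is a
non-constant family of divisors $C(t)$ over $\C[[t]]$, with $C(0)=C$. Let
$B=\spec\C[[t_1,\dots,t_n]]$. The divisor $C(t_1)+\cdots+C(t_n)$ algebraises to a
family $\kd=\kd_1+\cdots+\kd_n$ over $B$, with closed fibre $Y$.

Let $B^0\subset B$ be the open subset over which the $\kd_i$ are distinct. Over
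$B^0$ their intersection numbers are $2g-2$, as one sees from the Euler
characteristic of the fibres of $\kd_i+\kd_j$. Over the generic point of the
hyperplane $t_i=t_j$, the only coincidence is $\kd_i=\kd_j$.

For $r=(r_1,\dots,r_n)$ with sum $R$, let $\bZ_r$ be the closure, in the stack of
torsion free sheaves on the fibres of $\kd$, of the set of sheaves of multirank
$r$ over $B^0$. By Corollary \ref{reducible}, each of its components dominates
$B$, with generic fibre of dimension $R^2(g-1)$. The arc $t_i=t^i$ has its generic
point in $B^0$. Proposition \ref{exact}, applied along this arc, shows that
$E\in\bZ_{c(E)}$.

\emph{Step 2: equalising two ranks.} Suppose that $E\in\bZ_r$, and let $i\neq j$.
Let $r'$ be obtained from $r$ by replacing $r_i,r_j$ with
$\lfloor(r_i+r_j)/2\rfloor$, $\lceil(r_i+r_j)/2\rceil$. We claim that
$E\in\bZ_{r'}$.

Let $\zeta$ be the generic point of the hyperplane $t_i=t_j$, and $\kappa$ an
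algebraic closure of its residue field. By Lemma \ref{open}, $E$ is in the closure
of the fibre of $\bZ_r$ over $\zeta$. So it suffices to show that every
$\kappa$-point $F$ of this fibre belongs to $\bZ_{r'}$.

The discrete valuation ring $\ko_{B,\zeta}$ has a local embedding in
$\kappa[[u]]$, and we pull $\kd$ back to this ring. The field $\kappa$ is
abstractly isomorphic to $\C$, so our results apply over it. The sheaf $F$ is an
extension of a torsion free sheaf $F'$ on the ribbon $(\kd_i+\kd_j)_\kappa$ by a
torsion free sheaf $F''$ on the sum of the other components. By flatness, $F''$
has ranks $r_l$, $l\neq i,j$, and $F'$ has generalised rank $r_i+r_j$.

By Proposition \ref{ribbon}, $F'$ lifts with multirank $(r'_i,r'_j)$, after
extraction of a root of $u$. By Corollary \ref{reducible}, $F''$ lifts. By Lemma
\ref{sum}, the extension class lifts too. So $F\in\bZ_{r'}$, and the claim is
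proved.

If $|r_i-r_j|\geq2$, this operation decreases $\sum r_l^2$. As $R=n\rho$, finitely
many such operations lead from $c(E)$ to $(\rho,\dots,\rho)$. So
$E\in\bZ_{(\rho,\dots,\rho)}$. By Lemma \ref{dense}, $E$ is a limit of vector
bundles of rank $\rho$ on the fibres of $\kd$.

\emph{Step 3: an arbitrary deformation.} The curve $Y$ is a local complete
intersection, so the obstructions to its deformations lie in
$H^1(\mathcal T^1_Y)$. The sheaf $\mathcal T^1_Y$ is the quotient of the normal
sheaf of $Y$ in $\mathfrak S$ by the Jacobian ideal $(z^{n-1})$. It has a
filtration with quotients $L^{-2},\dots,L^{-n}$, which have degree $>2g-2$. So
$H^1(\mathcal T^1_Y)=0$, and the base $B_Y$ of the semi-universal deformation of
$Y$ is the spectrum of a power series ring.

The stack of vector bundles of rank $\rho$ on the fibres of this deformation is
smooth over $B_Y$, of relative dimension $-\rho^2\chi(\ko_Y)=R^2(g-1)$. The
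family $\kd$ is induced by a morphism $B\to B_Y$. So, by Step 2, $E$ lies in the
closure $\bZ$ of a component of this stack. The given deformation $\pi$ is
induced by a morphism $S\to B_Y$. Lemma \ref{open}, applied to $\bZ$ and to this
morphism, shows that $E$ is reachable. \qed

\subsection{The bound in assertion 3 is sharp}\label{example}

Let $g\geq2$, and let $s$ be a nonzero section of $\omega_C$. Let $\kx$ be the
family of curves $(z-ts)z=0$ in the total space of $\omega_C$. Its closed fibre is
a ribbon with $d=2g-2$. Let $W$ be a general vector bundle of rank $2g$ and degree
$g$ on $C$, and $r=(1,2g-1)$. Then $c(r)\preceq c(W)=(2g,0)$, but \emph{$W$ is not
$r$-reachable}.

Indeed, a lifting of multirank $r$ would be a deformation $\mathcal W$ of $W$ on
$C$, with a morphism $\mathcal W\to\mathcal W\ot\omega_C$ of generic rank one.
Divide it by the largest possible power of the parameter, and restrict to the
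closed fibre. We get a morphism $W\to W\ot\omega_C$ of generic rank one, with
image $M\ot\omega_C$ for a line bundle $M$. Then both spaces on the left of the
pairing
\[H^0(M^*\ot W)\times H^0(W^*\ot M\ot\omega_C)\longrightarrow H^0(\omega_C)\]
are nonzero. By Lemma \ref{verystable}, the pairing of two nonzero elements is
nonzero. So both spaces have dimension between $1$ and $g$, and Serre duality gives
$|\chi(M^*\ot W)|\leq g-1$. This is impossible, because $\chi(M^*\ot W)\equiv g$
modulo $2g$.

\end{document}
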